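\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of pseudo harmonic morphisms]{On the rigidity of pseudo harmonic morphisms and of stable harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
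\begin{quote}
{\footnotesize Let $M$ be a compact locally symmetric space whose universal cover is irreducible and of non-compact type. We prove that any pseudo horizontally weakly conformal harmonic map from $M$ to a compact K\"ahler manifold is constant, or holomorphic with respect to a parallel complex structure. Hence, the same holds for any stable harmonic map from $M$ to an irreducible Hermitian symmetric space of compact type. In particular, closed hyperbolic manifolds of dimension at least three admit no nonconstant stable harmonic maps to $\C P^n$. We also prove that any nonconstant pseudo horizontally weakly conformal harmonic map from a round sphere of dimension at least three to a compact K\"ahler manifold is a Hopf fibration followed by a holomorphic map.}
\end{quote}

\section*{Introduction}

A smooth map from a Riemannian manifold to a K\"ahler manifold is a \emph{pseudo harmonic morphism} if it pulls back local holomorphic functions to harmonic functions. Equivalently, it is harmonic and pseudo horizontally weakly conformal (see \cite{Lou}, \cite{Chen}, \cite{BaiWoo}). If the codomain is a Riemann surface, these are the harmonic morphisms.

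On a space of constant curvature, twistor theory provides many local pseudo horizontally conformal submersions. Pantilie \cite[\S5]{Pan} showed that those with totally geodesic fibres and integrable CR-structure correspond to complex submanifolds of certain twistor spaces $Z_r(M)$. Also, polynomial eigenfamilies give many pseudo harmonic morphisms on dense open subsets of spheres (see \cite{Rie}). This raises the global question: \emph{which pseudo harmonic morphisms exist on a compact space form or, more generally, on a compact locally symmetric space?} For harmonic morphisms to surfaces, answers were given in dimension three by Baird and Wood (see \cite{BaiWoo}) and in dimension four by Ville \cite{Vil}.

The question has a variational origin. Burns, Burstall, de Bartolomeis and Rawnsley \cite{BBBR} proved that any stable harmonic map from a compact Riemannian manifold to an irreducible Hermitian symmetric space of compact type is a pseudo harmonic morphism. One expects such a map to be holomorphic, up to conjugation, when the domain is K\"ahler and sufficiently rigid. This is true if the domain is a Riemann surface \cite{BBBR} (cf.\ \cite{SiuYau}), whilst stable harmonic maps from $\C P^m$ are pluriharmonic \cite{Ohn}. For locally symmetric domains of non-compact type, the rigidity theorems of \cite{Siu80} and \cite{MSY} rest on Bochner formulae, which require a nonpositively curved codomain. Pseudo harmonic morphisms also appear in the study of harmonic maps of low index from spheres to $\C P^n$ (see \cite{Sur}, \cite{GGZ}).

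In this paper we obtain the following results, with no restriction on the rank of the map or on the dimension of the codomain:
\begin{itemize}
\item in \S\ref{s:loc}, we prove that \emph{any nonconstant pseudo harmonic morphism from a compact, locally irreducible, locally symmetric space of non-compact type to a compact K\"ahler manifold is holomorphic with respect to a parallel complex structure} (Theorem \ref{thm:main});
\item in \S\ref{s:stable}, we deduce that \emph{any stable harmonic map from such a space to an irreducible Hermitian symmetric space of compact type is constant or holomorphic} (Theorem \ref{thm:stable});
\item in \S\ref{s:sphere}, we prove that \emph{any nonconstant pseudo harmonic morphism from $S^m$, $m\geq3$, to a compact K\"ahler manifold factors through a Hopf fibration} (Theorem \ref{thm:sphere}).
\end{itemize}
We consider smooth maps only, and we do not treat locally reducible domains.

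The proofs take place in the complexification of the domain. There, the map is constant along a family of isotropic geodesics, whose flow preserves volume (\S\ref{s:cx}). In \S\ref{s:ext}, we show that the map continues meromorphically across non-characteristic hypersurfaces; this is a nonlinear version of Zerner's theorem (see \cite[\S9.4]{Hor}). In the non-compact case, the map therefore extends to the crown domain of Akhiezer and Gindikin \cite{AkhGin}, and the isotropic geodesics carry it a little further. This is compatible with invariance under a lattice only if the map is holomorphic. The idea of playing the non-properness of the action beyond the crown against the Howe--Moore theorem was used by Kr\"otz \cite{Kro}, for unitary representations.

\section{Complex pseudo harmonic morphisms} \label{s:cx}

Throughout, $N$ is a compact K\"ahler manifold with K\"ahler form $\omega$, and $C$ denotes constants which may change from line to line.

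Let $X$ be a complex manifold, of dimension $m\geq2$, endowed with a holomorphic Riemannian metric $g$. Let $\nabla$ be its Levi-Civita connection and let $\Delta=g^{jk}\nabla_j\nabla_k$. This operator differentiates only in the holomorphic directions; we also apply it to distributions.

\begin{defn}
A meromorphic map $\Phi$ from a domain $\Omega\subseteq X$ to $N$, with indeterminacy set $I$, is a \emph{complex pseudo harmonic morphism} if, on $\Omega\setminus I$, we have $\Delta(f\circ\Phi)=0$ for any local holomorphic function $f$ on $N$. Equivalently, in holomorphic coordinates on $N$,
\begin{equation} \label{e:phm}
\Delta\Phi^a=0\,,\qquad g(\dif\Phi^a,\dif\Phi^b)=0\,.
\end{equation}
\end{defn}

This property is preserved by analytic continuation. A pseudo harmonic morphism on a real-analytic Riemannian manifold $M$ is real-analytic. So, it extends to a holomorphic solution of \eqref{e:phm} on a neighbourhood of $M$ in its complexification.

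The form $T=\Phi^*\omega=\ii\,T_{j\bar k}\,\dif z^j\wedge\dif\bar z^k$ is locally integrable, and is a closed positive current on $\Omega$. Let $e$ be its trace with respect to a Hermitian metric on $X$. Locally, the integral of $e$ over a ball of radius $\delta$ is $O(\delta^{2m-2})$, by Lelong's monotonicity. Also, $I$ is covered by $O(\delta^{4-2m})$ such balls. Thus, the integral of $e$ over the $\delta$-neighbourhood of $I$ is $O(\delta^2)$. By using cut-off functions, we deduce:
\begin{equation} \label{e:cut}
\begin{minipage}{0.85\textwidth}
\emph{if a vector field $W$ is smooth off $I$ and $|W|+|\dv W|\leq Ce$, then its pointwise divergence is its distributional divergence on $\Omega$.}
\end{minipage}
\end{equation}

We shall use the following facts about meromorphic maps to $N$.

(E1) A meromorphic map from a domain in a Stein manifold to $N$ extends meromorphically to the envelope of holomorphy of that domain \cite{Iva}.

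(E2) Let $A$ be an irreducible hypersurface in a complex manifold $Y$, and let $O$ be an open set meeting $A$. Then any meromorphic map from $(Y\setminus A)\cup O$ to $N$ extends meromorphically to $Y$ \cite{Siu75}.

(E3) By the above cut-off argument, a meromorphic map $\psi$ from a ball $B_r\subseteq\C^k$ to $N$ is a stationary harmonic map. Hence, by \cite{Bet} and \cite{Sch}, if $r^{2-2k}\int_{B_r}|\dif\psi|^2$ is smaller than a fixed positive number then, on $B_{r/4}$, the map $\psi$ is holomorphic and $|\dif\psi|\leq C/r$. The usual covering argument gives the following, for any sequence of such maps with bounded energy. After passing to a subsequence, there is a closed set $\mathcal S$, of locally finite $(2k-2)$-dimensional Hausdorff measure, such that near any compact set disjoint from $\mathcal S$ the maps are eventually holomorphic, with uniformly bounded differentials.

\begin{lem} \label{lem:T}
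Let $\Phi$ be a complex pseudo harmonic morphism.

{\rm (i)} Off $I$, the tensor $\nabla_lT_{j\bar k}$ is symmetric and trace-free in $l,j$.

{\rm (ii)} If $T=\ii\partial\bar\partial u$, with $u$ plurisubharmonic, then $\Delta u$ is holomorphic, $u$ is smooth off $I$, and $I=\{u=-\infty\}$. In particular, $\exp u$ is continuous.
\end{lem}
\begin{proof}
If $\kappa$ is a local K\"ahler potential on $N$ then $\nabla_lT_{j\bar k}=\partial_{\bar k}\nabla_l\nabla_j(\kappa\circ\Phi)$. Also, $\Delta(\kappa\circ\Phi)=0$, by \eqref{e:phm}. This proves (i). By (i) and \eqref{e:cut}, we have $\bar\partial\Delta u=0$ on $\Omega$. Clearly, $u$ is smooth off $I$. If $u(p)>-\infty$ then the Lelong number of $T$ at $p$ is zero, and so $p\notin I$, by (E3).
\end{proof}

In the next lemma, $X$ is $\C^m$ or the complexification of a simply-connected semisimple Riemannian symmetric space. Thus, its geodesics are defined on $\C$, and it has a holomorphic Riemannian volume form ${\rm vol}$.

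\begin{lem} \label{lem:flow}
Let $\Phi$ be a complex pseudo harmonic morphism on $\Omega\subseteq X$. Let $h$ be holomorphic on a domain $V\subseteq\Omega\setminus I$, with $g(\dif h,\dif\Phi)=0$ and with $g(\dif h,\dif h)$ and $\Delta h$ constant. Define $F_t(x)=\exp_x(t\,\nabla h)$, for $t\in\C$ and $x\in V$.

Then $F_t^*{\rm vol}=\exp(t\Delta h)\,{\rm vol}$; in particular, each $F_t$ is a local biholomorphism. Moreover, the holomorphic germs $\Phi\circ F_t^{-1}$ at the points $F_t(x)$ form an analytic continuation of $\Phi$ along the geodesic $t\mapsto F_t(x)$.

If $\Omega=X$ then this geodesic avoids $I$, we have $\Phi\circ F_t=\Phi$, and $u\circ F_t-u$ is pluriharmonic on $\C\times V$, for any global potential $u$ of $T$.
\end{lem}
\begin{proof}
As $g(\dif h,\dif h)$ is constant, the integral curves of $\nabla h$ are geodesics. Thus, for small $s$, the map $F_s$ is the flow of $\nabla h$; it preserves $\Phi$ and multiplies ${\rm vol}$ by $\exp(s\Delta h)$. As $F_t(x)$ is holomorphic on $\C\times V$, the formula for the volume holds for all $t$. Similarly, $F_{t+s}=F_t\circ F_s$ near $x$, for all $t$ and small $s$. Therefore $\Phi\circ F_{t+s}^{-1}=\Phi\circ F_t^{-1}$ near $F_{t+s}(x)$, which gives the analytic continuation. The last assertions follow at once.
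\end{proof}

By \eqref{e:phm}, the lemma applies to $h=f\circ\Phi$, for any local holomorphic function $f$ on $N$.

\section{An extension result} \label{s:ext}

Let $\rho:X\to[0,\infty)$ be a smooth proper function such that the sets $\{\rho<b\}$, $b>0$, are connected, and
\begin{equation} \label{e:nonchar}
g(\partial\rho,\partial\rho)\ \text{ is real and negative wherever }\rho>0\,.
\end{equation}

\begin{thm} \label{thm:ext}
Any complex pseudo harmonic morphism $\Phi$ from $\{\rho<b\}$ to $N$, where $b>0$, extends meromorphically to $X$.
\end{thm}
\begin{proof}
Denote $\Sigma_t=\{\rho=t\}$. It suffices to extend $\Phi$ across each point $p\in\Sigma_b$. Indeed, $\Sigma_b$ is a compact smooth hypersurface, so these extensions patch to an extension to $\{\rho<b'\}$, for some $b'>b$. We work on the compact collar $\{b/2\leq\rho\leq b\}$, with the measure $|{\rm vol}|^2$.

\emph{Step 1: the energy on the level sets is bounded.} Write $e=H^{j\bar k}T_{j\bar k}$. Let $n_l=\partial_l\rho/g(\partial\rho,\partial\rho)$, raise indices with $g$, and define
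$$A^{lj\bar k}=n^lH^{j\bar k}-n^jH^{l\bar k}+g^{lj}n_pH^{p\bar k}\,,\qquad W^l=A^{lj\bar k}T_{j\bar k}\,.$$
Then $W(\rho)=e$. By Lemma \ref{lem:T}(i), we have $A^{lj\bar k}\nabla_lT_{j\bar k}=0$, and so $|W|+|\dv W|\leq Ce$. Let $E(t)\dif t$ be the push-forward of $e\,|{\rm vol}|^2$ by $\rho$. By \eqref{e:cut}, we have $|E'|\leq CE$, in the sense of distributions. Hence, $E$ is bounded on $(b/2,b)$.

\emph{Step 2: monotonicity on the level sets.} Let $\nu=\partial\rho/\sqrt{-g(\partial\rho,\partial\rho)}$. Write any real covector as $\xi+\bar\xi$, where $\xi=s\nu+\xi'$ is of type $(1,0)$ and $g(\nu,\xi')=0$. For a constant $L$, consider the quadratic form
$$k(\xi+\bar\xi)=2\Re g(\xi,\xi)+2|s|^2+2L|\xi'|^2=4(\Im s)^2+2\Re g(\xi',\xi')+2L|\xi'|^2\,.$$
If $L$ is large then $k$ is positive semi-definite, with kernel $\R\,\dif\rho$. So, it is the inverse of a Riemannian metric on each $\Sigma_t$.

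The complex-bilinear extension of $k$ agrees with $g$ on $(1,0)$-forms. Therefore, on holomorphic functions, the Laplacians of the $\Sigma_t$ differ from $\Delta$ by a smooth vector field. As $N$ is K\"ahler, \eqref{e:phm} shows that the tension field of $\Phi|_{\Sigma_t}$ is bounded by $C\sqrt e$. As $\Phi$ is holomorphic, the energy density of $\Phi|_{\Sigma_t}$ is comparable with $e$. Hence, the stress-energy tensors of the maps $\Phi|_{\Sigma_t}$, and their divergences, are bounded by $Ce$.

Choose $p_t\in\Sigma_t$, smooth in $t$, with $p_b=p$. Let $B_r^t$ be the geodesic ball in $\Sigma_t$ with centre $p_t$ and radius $r$. Test the stress-energy tensors with the usual radial vector fields, multiplied by a function of $t$; this is allowed by \eqref{e:cut}. As in the monotonicity formula for harmonic maps (see \cite{Sch}), we find that, for any interval $J\Subset(b/2,b)$, the function
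$$r\longmapsto\exp(Cr)\,r^{3-2m}\int_J\int_{B_r^t}|\dif(\Phi|_{\Sigma_t})|^2\,\dif t$$
is nondecreasing on $(0,r_0)$. Here $C$ and $r_0$ do not depend on $J$, and $\dim\Sigma_t=2m-1$. Together with Step 1, this gives
\begin{equation} \label{e:slab}
\int_J\int_{B_r^t}e\;\dif t\leq C\,|J|\,r^{2m-3}\qquad(r<r_0)\,.
\end{equation}

\emph{Step 3: choosing complex hyperplanes.} Take coordinates $(w,\zeta)\in\C^{m-1}\times\C$, centred at $p$, such that $\rho-b=\Im\zeta+O(|w|^2+|\zeta|^2)$. By \eqref{e:nonchar}, we have $g(\dif\zeta,\dif\zeta)\neq0$ at $p$. For large integers $j$, define
$$\Phi_j(w,\zeta)=\Phi(j^{-2}w,j^{-2}\zeta)\,,\qquad R_j=\{\,|\Re\zeta|<1,\ -2/j<\Im\zeta<-1/j\,\}\,.$$
Apply \eqref{e:slab} with $r=Cj^{-2}$ and $|J|=2j^{-3}$. We find that $\Phi_j$ is defined on $\{|w|<2\}\times R_j$, and its energy there is at most $C/j$.

Let $\chi(w)\geq0$ be a cut-off function, supported in $\{|w|<2\}$ and equal to $1$ on $\{|w|\leq1\}$. Let $\beta$ be the K\"ahler form of $\C^{m-1}$. Denote by $a_j(\zeta)$ the integral of $\chi\,\Phi_j^*\omega\wedge\beta^{m-2}$ over the hyperplane $\C^{m-1}\times\{\zeta\}$. As $\Phi_j^*\omega$ is closed, $\dif a_j$ is the push-forward of $\dif\chi\wedge\Phi_j^*\omega\wedge\beta^{m-2}$. Thus, $\int_{R_j}(|a_j|+|\dif a_j|)\leq C/j$.

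Hence, $a_j\leq C$ almost everywhere on the horizontal segments of $R_j$ with heights in a set of positive measure. We may therefore choose $\zeta_j\in R_j$, with $\zeta_j\to0$, such that the meromorphic maps $\psi_j=\Phi_j(\cdot\,,\zeta_j)$ have bounded energy on the unit ball of $\C^{m-1}$.

Pass to a subsequence and take $\mathcal S$ as in (E3). The circles $\{\exp(\ii\vartheta)w:\vartheta\in\R\}$, $w\neq0$, form a manifold of dimension $2m-3$, whilst $\mathcal S$ has locally finite $(2m-4)$-dimensional measure. So, one of these circles lies in the unit ball and misses $\mathcal S$. After a unitary change of $w=(w_1,w')$, it is $\{|w_1|=s,\ w'=0\}$.

\emph{Step 4: the Cauchy problem.} Near this circle, the $\psi_j$ are holomorphic, with uniformly bounded differentials. Cover the circle by small balls of fixed radius, so that each $\psi_j$ maps the double of each ball well inside a chart of a fixed finite atlas of $N$. In such a chart, $g(\dif\Phi^a,\dif\Phi^a)=0$ and $g(\dif\zeta,\dif\zeta)\neq0$ imply that $|\partial_\zeta\Phi_j^a|\leq C|\dif\psi_j|$ on $\{\zeta=\zeta_j\}$, off the indeterminacy set of $\Phi_j$. Thus, both Cauchy data of $\Phi_j^a$ are holomorphic and uniformly bounded.

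The functions $\Phi_j^a$ solve linear equations, whose coefficients converge to those of a constant coefficient operator for which $\{\zeta=0\}$ is non-characteristic. By the Cauchy--Kovalevskaya theorem (see \cite[\S9.4]{Hor}), they extend, with uniform bounds, to $|\zeta-\zeta_j|<\sigma$, where $\sigma>0$ is independent of $j$. On decreasing $\sigma$, the extensions stay in the charts. They agree with $\Phi_j$ near the hyperplane and, hence, with each other.

So, for some $\delta>0$ independent of $j$, we obtain a meromorphic map on the union of
$$\bigl\{\,\bigl||w_1|-s\bigr|<\delta,\ |w'|<\delta,\ |\zeta-\zeta_j|<\sigma\,\bigr\}$$
and a neighbourhood of $\{|w_1|<s+\delta,\ |w'|<\delta,\ \zeta=\zeta_j\}$. This is a Hartogs figure. By (E1), the map extends to the polydisc $\{|w_1|<s+\delta,\ |w'|<\delta,\ |\zeta-\zeta_j|<\sigma\}$.

For large $j$, this polydisc contains a fixed ball centred at the origin. The domain of $\Phi_j$ meets that ball in a connected set containing $(0,\zeta_j)$. Therefore we have extended $\Phi$ across $p$.
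\end{proof}

\section{Pseudo harmonic morphisms from locally symmetric spaces} \label{s:loc}

In this section we prove the following result.

\begin{thm} \label{thm:main}
Let $M$ be a compact connected locally symmetric space whose universal cover is irreducible and of non-compact type. For a nonconstant smooth map $\phi:M\to N$, the following assertions are equivalent:

{\rm (i)} $\phi$ is a pseudo harmonic morphism.

{\rm (ii)} There exists a parallel orthogonal complex structure on $M$ with respect to which $\phi$ is holomorphic.
\end{thm}

Write $\widetilde M=G/K$, where $G$ is a connected simple Lie group contained in its simply-connected complexification $G^{\C}$. Let $\mathfrak g=\mathfrak k\oplus\pp$ be the Cartan decomposition, and let $\aaa\subseteq\pp$ be maximal abelian. Then $\pp=\aaa\oplus\bigoplus_{\alpha>0}\pp_\alpha$, where $\alpha$ runs over the positive restricted roots. After passing to a finite cover, $M=\Gamma\backslash G/K$, with $\Gamma\subseteq G$ a cocompact lattice.

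Let $X=G^{\C}/K^{\C}$, with base point $o$. Let $\mathcal W$ be the set of $Y\in\pp$ such that the spectrum of $\ad Y$ lies in $(-\pi/2,\pi/2)$. The map $G\times_K\mathcal W\to X$, $[x,Y]\mapsto x\exp(\ii Y)o$, is a diffeomorphism onto a domain $\Xi$, called the \emph{crown} \cite{AkhGin}. The $G$-invariant function $|Y|^2$ is plurisubharmonic on $\Xi$ \cite{BHH}.

From now on, $\phi$ is a nonconstant pseudo harmonic morphism, and $\Phi$ is the complexification of its lift to $\widetilde M$.

\begin{lem} \label{lem:crown}
The map $\Phi$ extends to a $\Gamma$-invariant meromorphic map on $\Xi$. Moreover, there exist a point $p\in\partial\Xi$, a holomorphic map $\widetilde\Phi$ from a neighbourhood $O$ of $p$ to $N$, and a component $O'$ of $O\cap\Xi$, such that $p\in\overline{O'}$ and $\widetilde\Phi=\Phi$ on $O'$.
\end{lem}
\begin{proof}
The $G$-invariant function $\rho=-\log\det\cos(\ad Y)$ is smooth and proper on $\Gamma\backslash\Xi$, vanishes exactly on $M$, and has no critical points outside $M$.

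Let $Y\in\aaa\cap\mathcal W$, and identify the tangent space at $\exp(\ii Y)o$ with $\pp^{\C}$, by means of $\exp(\ii Y)$. The vector field generated by $P\in\pp_\alpha$ has there the value $\cos\alpha(Y)\,P$, and that generated by $P\in\aaa$ has the value $P$. Thus, the tangent space of the $G$-orbit contains $\pp$. It follows that $\partial\rho$ is purely imaginary on $\pp$, which gives \eqref{e:nonchar}. The first assertion now follows from Theorem \ref{thm:ext}.

Choose $x\in\widetilde M$ and $h=f\circ\Phi$ with $\dif h_x\neq0$. Suppose that the geodesic $t\mapsto F_t(x)$ stays in $\Xi$. Then the restriction of $|Y|^2$ to it is a bounded subharmonic function on $\C$, and so it is zero. This is impossible, because $\widetilde M$ is totally real. So, along some ray in $\C$, the geodesic reaches $\partial\Xi$ for a first time $t_0$. By Lemma \ref{lem:flow}, we may take $p=F_{t_0}(x)$ and $\widetilde\Phi=\Phi\circ F_{t_0}^{-1}$.
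\end{proof}

We first exclude the non-Hermitian case.

\begin{lem} \label{lem:wander}
Suppose that $\widetilde M$ is not Hermitian, and let $p_n\in\Xi$ converge to $p\in\partial\Xi$. Then, after passing to a subsequence, there exist $h_n\to\infty$ in $G$ such that $p_n$ and $h_np_n$ are joined by paths in $\Xi$ whose diameters tend to zero.
\end{lem}
\begin{proof}
Let $L$ be the centralizer of $\aaa$ in $K$. We claim that the only vectors of $\pp$ fixed by $L$ are those of $\aaa$. Otherwise, $L$ fixes a nonzero vector of some $\pp_\alpha$. If $\dim\pp_\alpha\geq2$ then $L$ is transitive on the unit sphere of $\pp_\alpha$ \cite{Kos}; thus, $\dim\pp_\alpha=1$. For any restricted root $\beta$, the element $\exp(\pi\ii\beta^\vee)$ belongs to $L$ and acts on $\pp_\alpha$ by $(-1)^{\alpha(\beta^\vee)}$. So, all the integers $\alpha(\beta^\vee)$ are even. This means that the root system is of type $C_r$ or $BC_r$, for some $r\geq1$, and that $\alpha$ is a longest root. As $\alpha$ has multiplicity one, $\widetilde M$ is Hermitian (see \cite[Chapter X, Table VI]{Hel}), a contradiction. Consequently, the fixed point set of $L$ in $\widetilde M$ is $\exp(\aaa)o$.

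Write $p_n=x_n\exp(\ii Y_n)o$, with $x_n\in G$ and $Y_n\in\aaa\cap\mathcal W$. The group $x_nLx_n^{-1}$ fixes $p_n$. If the union of these groups is unbounded then we choose $h_n$ in them, and we are done.

Otherwise, the orbits $Lx_n^{-1}o\subseteq\widetilde M$ have bounded diameters. Their circumcentres are fixed by $L$, and so lie in $\exp(\aaa)o$. Hence, $x_n=c_n\exp H_n$, with $c_n\in G$ bounded and $H_n\in\aaa$. The points $\exp(H_n+\ii Y_n)o=c_n^{-1}p_n$ are bounded in $X$. By using the Cartan embedding, we see that the elements $\exp(2H_n+2\ii Y_n)$ are bounded in $G^{\C}$, and so the $H_n$ are bounded.

Therefore $p=x\exp(\ii Y)o$, where $x\in G$, $Y\in\aaa$, and $\alpha(Y)=\pm\pi/2$ for some root $\alpha$. For $0\neq P\in\pp_\alpha$, we have $\Ad(\exp(-\ii Y))P\in\mathfrak k^{\C}$. Thus, the unbounded one-parameter group $x\exp(sP)x^{-1}$ fixes $p$. Take $h_n=x\exp(s_nP)x^{-1}$, with $s_n\to\infty$ sufficiently slowly.
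\end{proof}

\begin{lem} \label{lem:herm}
The space $\widetilde M$ is Hermitian.
\end{lem}
\begin{proof}
Suppose not. With the notation of Lemma \ref{lem:crown}, choose $p_n\in O'$ converging to $p$, and choose $h_n$ as in Lemma \ref{lem:wander}. Then $h_np_n\to p$, and $h_np_n\in O'$ for large $n$. Let $V$ be a small connected neighbourhood of the identity in $G$. For large $n$, the connected sets $Vp_n$ and $Vh_np_n$ lie in $O\cap\Xi$ and, hence, in $O'$.

Let $x,y\in V$. By the Howe--Moore theorem \cite{HowMoo}, the action of $G$ on $\Gamma\backslash G$ is mixing. So, there exist $x_n\to x$ and $y_n\to y$ with $x_nh_n\in\Gamma y_n$, for large $n$. As $\Phi$ is $\Gamma$-invariant, $\widetilde\Phi(x_nh_np_n)=\widetilde\Phi(y_np_n)$. In the limit, $\widetilde\Phi(xp)=\widetilde\Phi(yp)$.

Thus, the holomorphic map $x\mapsto\widetilde\Phi(xp)$, defined near the identity of $G^{\C}$, is constant on $V$. Therefore it is constant. Then $\widetilde\Phi$ is constant near $p$, and so $\phi$ is constant, a contradiction.
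\end{proof}

Let $D^+\subseteq\pp^+\cong\C^n$ be the Harish-Chandra realization of $\widetilde M$, and let $D^-\subseteq\pp^-$ be its conjugate; we denote the coordinates by $z$ and $w$, respectively. Then $X$ is the open $G^{\C}$-orbit in the product of the compact duals of $D^+$ and $D^-$, we have $\widetilde M=\{w=\bar z\}$, and $\Xi=D^+\times D^-$ \cite{BHH}. Define
$$\Xi^+=G\cdot(\pp^+\times\{0\})\cong G\times_K\pp^+\,.$$
This is a contractible Stein domain, on which $G$ acts properly, and it contains the points $(z,w)$ with $z\in\overline{D^+}$ and $w\in D^-$. By a theorem of Geatti and Iannuzzi \cite{GeaIan}, \emph{any $G$-invariant domain in $\Xi^+$ which strictly contains $\Xi$ has $\Xi^+$ as its envelope of holomorphy}.

We also recall the following facts (see \cite{Wol}). The domain $D^+$ is convex. Its boundary contains an open dense $G$-orbit $\partial_1D^+$, which is a smooth hypersurface. This orbit fibres equivariantly over $G/P$, with $P$ parabolic, and the fibres are connected open subsets of complex affine subspaces.

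\begin{lem} \label{lem:plus}
After conjugating the complex structure of $\widetilde M$, if necessary, $\Phi$ extends meromorphically to $\Xi^+$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:crown} and the convexity of $\Xi$, the map $\Phi$ extends across an open subset of $\partial\Xi$. This subset meets $\partial_1D^+\times D^-$ or $D^+\times\partial_1D^-$. We may suppose that it meets $\mathcal H=\partial_1D^+\times D^-$.

Let $\Lambda$ be a fibre of $\mathcal H\to G/P$. We claim that if $\Phi$ extends across one point $p_0\in\Lambda$ then it extends across all of them. Let $\widehat\Omega$ be the envelope of holomorphy of the union of $\Xi$ and a small ball centred at $p_0$. By (E1), $\Phi$ extends to $\widehat\Omega$. The Euclidean boundary distance $\delta$ of the Riemann domain $\widehat\Omega$ has $-\log\delta$ plurisubharmonic.

By convexity, the outward unit normal $\nu$ of $\Xi$ is constant along $\Lambda$. Let $\Lambda'\Subset\Lambda$ be a domain containing $p_0$. For small $\eta>0$ and any $p\in\Lambda'$, the closed ball with centre $p-\eta\nu$ and radius $\eta$ lies in $\Xi\cup\{p\}$. Thus, $\delta(p-\eta\nu)\geq\eta$ on $\Lambda'$, with strict inequality at $p_0$. By the maximum principle, the inequality is strict on $\Lambda'$. This proves the claim.

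The fibres across which $\Phi$ extends therefore form a nonempty, open, $\Gamma$-invariant subset of $G/P$. As $\Gamma$ acts minimally on $G/P$ \cite[Lemma 8.5]{Mos}, the map $\Phi$ extends across every point of $\mathcal H$.

These extensions patch on a neighbourhood of the smooth hypersurface $\Gamma\backslash\mathcal H$ in $\Gamma\backslash\Xi^+$. Any $G$-orbit in $\mathcal H$ is compact modulo $\Gamma$. So, $\Phi$ extends to the union of $\Xi$ and the $\varepsilon$-neighbourhood of such an orbit, with respect to a $G$-invariant Riemannian metric on $\Xi^+$. The lemma follows from \cite{GeaIan} and (E1).
\end{proof}

\begin{lem} \label{lem:anti}
If $\Phi$ extends meromorphically to $\Xi^+$ then $\partial\Phi/\partial z=0$ along $\widetilde M$.
\end{lem}
\begin{proof}
Write $T=\ii\partial\bar\partial u$ on $\Xi^+$, with $u$ plurisubharmonic. Define $v(x,z)=u\bigl(x\cdot(z,0)\bigr)$ on $G\times\pp^+$. This is the pull-back of $u$ by a submersion. So, $v$ and its first derivatives are locally integrable. Also, $v$ is smooth near $G\times\{0\}$.

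Let $E_1,\ldots,E_n$ be an orthonormal basis of $\pp^+$, and write $\partial_j=\partial/\partial z_j$. The element $E_j$ generates $\partial_j$ on the first factor, and a field vanishing at $w=0$ on the second. The element $\overline{E_j}\in\pp^-$ generates $\partial/\partial w_j$ on the second factor, and a field $Q_j=\sum_kQ_{jk}(z)\,\partial_k$ on the first. The quadratic polynomial $Q_{jk}$ is a fixed multiple of the Killing product of $[z,[z,\overline{E_j}]]$ and $\overline{E_k}$. Hence, $Q_{jk}=Q_{kj}$.

Regard $\overline{E_j}$ as a complex left-invariant vector field on $G$, and set $A_j=Q_j+\bar\partial_j$. Then
$$(\overline{E_j}-A_j)\,v=\frac{\partial(u\circ x)}{\partial w_j}(z,0)\,.$$
The metric $g$ is the complexification of a K\"ahler metric, and is invariant under $\exp\pp^+$. So, along $w=0$, the operator $\Delta$ is a constant multiple of $\sum_j\partial^2/\partial z_j\partial w_j$. By Lemma \ref{lem:T}(ii),
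\begin{equation} \label{e:hol}
\sum_j\partial_j(\overline{E_j}-A_j)\,v\quad\text{is holomorphic in }z\,.
\end{equation}

Let $\chi$ be a smooth probability density, with compact support in $D^+$, invariant under $z\mapsto\exp(\ii\vartheta)z$. Then the distribution $\chi-\delta_0$ annihilates holomorphic functions. If $\gamma\in\Gamma$ then $v(\gamma x,\cdot)-v(x,\cdot)$ is pluriharmonic. So, the functions $b_j(x)=\langle\chi-\delta_0,\partial_jv(x,\cdot)\rangle$ descend to $\Gamma\backslash G$. By \eqref{e:hol},
$$\Bigl\langle\chi-\delta_0,\sum_j\partial_jA_jv\Bigr\rangle=\sum_j\overline{E_j}\,b_j\,,$$
and the right-hand side has integral zero over $\Gamma\backslash G$.

Let $\mathcal F\Subset G$ be a fundamental domain. As the $Q_{jk}$ are symmetric and vanish to second order at $0$, an integration by parts gives
\begin{equation} \label{e:energy}
\int_{\mathcal F}\sum_j\partial_j\bar\partial_jv(x,0)\,\dif x=-\int_{\mathcal F}\int_{D^+}\sum_k(A_k\chi)\,\partial_kv\,.
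\end{equation}

Let $\mathcal K(z)$ be the Bergman kernel of $D^+$ on the diagonal. It tends to infinity at $\partial D^+$. Its transformation law gives $A_k\log\mathcal K=-\dv Q_k$, which is bounded on $D^+$. Take $\chi=c_\varepsilon\,\eta(\varepsilon\log\mathcal K)$, where $\eta$ is a cut-off function equal to $1$ near $0$, and $c_\varepsilon$ is the normalizing constant. Then $|A_k\chi|\leq C\varepsilon$.

As $\mathcal F\times D^+$ is relatively compact in $G\times\pp^+$, the functions $\partial_kv$ are integrable on it. Letting $\varepsilon\to0$, we see that the left-hand side of \eqref{e:energy} is zero. Its integrand is a positive multiple of $|\partial\Phi/\partial z|^2$ at $xo$. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Holomorphic functions on K\"ahler manifolds are harmonic, so (ii) implies (i). If (i) holds then, by Lemmas \ref{lem:herm}, \ref{lem:plus} and \ref{lem:anti}, the lift of $\phi$ is holomorphic with respect to one of the two invariant complex structures $\pm J$ of $\widetilde M$. A deck transformation of the original manifold $M$ cannot interchange $J$ and $-J$, because $\phi$ is nonconstant. Hence, this complex structure descends to $M$.
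\end{proof}

\section{On stable harmonic maps} \label{s:stable}

Recall that a harmonic map is \emph{stable} if the second variation of its energy is nonnegative.

\begin{thm} \label{thm:stable}
Let $M$ be as in Theorem \ref{thm:main}, and let $N$ be an irreducible Hermitian symmetric space of compact type. For a smooth map $\phi:M\to N$, the following assertions are equivalent:

{\rm (i)} $\phi$ is a stable harmonic map.

{\rm (ii)} $\phi$ minimizes the energy in its homotopy class.

{\rm (iii)} $\phi$ is constant, or holomorphic with respect to a parallel orthogonal complex structure on $M$.
\end{thm}
\begin{proof}
By \cite{BBBR}, assertion (i) implies that $\phi$ is a pseudo harmonic morphism (see also \cite{Lou}). So, (i) implies (iii), by Theorem \ref{thm:main}. Holomorphic maps between compact K\"ahler manifolds minimize the energy in their homotopy classes \cite{Lic}, so (iii) implies (ii). Obviously, (ii) implies (i).
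\end{proof}

\begin{cor}
Let $N$ be an irreducible Hermitian symmetric space of compact type.

{\rm (i)} Any stable harmonic map from a compact smooth quotient of an irreducible bounded symmetric domain to $N$ is holomorphic or antiholomorphic.

{\rm (ii)} If $M$ is a closed hyperbolic manifold of dimension at least three then any stable harmonic map from $M$ to $N$ is constant. In particular, no nontrivial homotopy class of maps from $M$ to $N$ contains a smooth map of least energy.
\end{cor}

\section{Pseudo harmonic morphisms from spheres} \label{s:sphere}

We end with the case of positive curvature.

\begin{thm} \label{thm:sphere}
Let $m\geq3$. For a nonconstant smooth map $\phi$ from the round sphere $S^m$ to $N$, the following assertions are equivalent:

{\rm (i)} $\phi$ is a pseudo harmonic morphism.

{\rm (ii)} $m=2n+1$ and, up to an isometry of $S^m$, the map $\phi$ is the Hopf fibration $S^{2n+1}\to\C P^n$ followed by a holomorphic map $\C P^n\to N$.
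\end{thm}

Holomorphic functions on $\C^{n+1}$ which are homogeneous of degree zero restrict to harmonic functions on the sphere. So, (ii) implies (i). From now on, we assume (i).

Let $q(z)=z\cdot z$ be the standard complex quadratic form on $\C^{m+1}$. Let $X=\{q=1\}$, and define $s=|z|^2\geq1$ on $X$. The level sets of $s$ are the orbits of ${\rm SO}(m+1)$, and
\begin{equation} \label{e:s}
g(\partial s,\partial s)=1-s^2\,,\qquad\Delta s=-ms\,.
\end{equation}
By Theorem \ref{thm:ext}, applied with $\rho=s-1$, the map $\phi$ extends to a complex pseudo harmonic morphism $\Phi$ on $X$.

\begin{lem} \label{lem:pot}
There exist $\ell>0$ and a plurisubharmonic function $u$ on $X$ such that $T=\ii\partial\bar\partial u$ and, off $I$,
$$u\leq\ell\log s+C\,,\quad\Delta u=-(m-1)\ell\,,\quad g(\partial u,\dif\Phi)=0\,,\quad g(\partial u,\partial u)=-\ell^2\,.$$
Moreover, $\Phi$ and $u$ are invariant under $z\mapsto-z$.
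\end{lem}
\begin{proof}
As $X$ is Stein and $H^2(X,\R)=0$, the current $T$ has a global potential $u$. Let $K_a$ be the standard infinitesimal rotations, so that $\Delta=\sum(K_a^{1,0})^2$. Denote by $\langle f\rangle$ the average of $f$ over ${\rm SO}(m+1)$. Let $\mathcal G\geq0$ be a Green function on this group, so that $f-\langle f\rangle=-\mathcal G*\sum K_a^2f$.

By Lemma \ref{lem:T}(ii), $\Delta u$ is holomorphic. After adding to $u$ the pluriharmonic function $2\Re(\mathcal G*\Delta u)$, we may suppose that $\Delta u=-c$ is constant. By \eqref{e:s}, the function $U(s)=\langle u\rangle$ satisfies $(s^2-1)U''+msU'=c$. Hence, $c$ is real and $U=\ell\log s+O(1)$, where $\ell=c/(m-1)$.

We have $\sum K_a^2u=-2c+2\sum K_a^{1,0}K_a^{0,1}u$, and the last sum is nonnegative. Integration over $S^m$ shows that $c>0$, because $\phi$ is nonconstant. Convolution with $\mathcal G$ gives $u\leq U+C$. This proves the first two relations.

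Apply Lemma \ref{lem:flow} to $h=f\circ\Phi$. The geodesics are the straight lines $z+t\nabla h$. On each of them, $u$ is harmonic and bounded above by $C\log(2+|t|)$, and so it is constant. Thus, $g(\partial u,\dif\Phi)=0$.

Consequently, $\mu=g(\partial u,\partial u)$ satisfies $\partial_{\bar k}\mu=2g^{jl}(\partial_ju)T_{l\bar k}=0$ off $I$. So, $\mu$ extends holomorphically to $X$. We claim that it is constant. As $u\leq U+C$, we have $\langle|u|\rangle\leq C(1+\log s)$. Hence, the plurisubharmonic function $x\mapsto u(xz)$ has $L^1$-norm at most $C(1+\log s(z))$ on $\{x\in{\rm SO}(m+1,\C):\|x\|<2\}$. Its gradient then satisfies a similar $L^1$-bound on a smaller set. As $\mu=\sum(K_a^{1,0}u)^2$, the sub-mean value inequality gives $|\mu|^{1/2}\leq C(1+\log s)$. Therefore $\mu$ is constant on each straight line in $X$. The directions of these lines span each tangent space, and the claim follows.

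Near a point outside $I$, write $u=\kappa\circ\Phi+2\Re h$, with $\kappa$ a local K\"ahler potential and $h$ holomorphic. Then
$$g(\dif h,\dif\Phi)=0\,,\qquad g(\dif h,\dif h)=\mu\,,\qquad\Delta h=-c\,.$$
By Lemma \ref{lem:flow}, the Jacobian of $F_t$ is $\exp(-ct)$, and $u\circ F_t=u+2\Re(\mu t)$, for all $t$. If $\mu=0$ then $F_t$ and its Jacobian are polynomial in $t$, which is impossible. So, $\mu=-a^2\neq0$, and
$$F_t(z)=z\cosh at+a^{-1}\nabla h\,\sinh at\,.$$
The Jacobian of $F_t$ is the determinant of $\cosh at+a^{-1}\sinh at\,{\rm Hess}\,h$ on the $(m-1)$-dimensional space $(\nabla h)^\perp$. This is a linear combination of the functions $\exp(kat)$, with $k$ an integer and $|k|\leq m-1$. Hence, after choosing its sign, $a$ is real and $a\geq c/(m-1)=\ell$.

On the other hand, as $t\to-\infty$, we have $u\circ F_t=u+2a^2|t|$ and $\log(s\circ F_t)\leq2a|t|+C$. The bound on $u$ gives $a\leq\ell$. Thus, $\mu=-\ell^2$.

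Finally, $F_{\pi\ii/\ell}(z)=-z$. So, $\Phi$ and $u$ are even on an open set. By analytic continuation $\Phi$ is even, and then so is $u$, as $u(-z)-u(z)$ is pluriharmonic.
\end{proof}

By Lemma \ref{lem:pot}, we may define, on $\C^{m+1}\setminus\{q=0\}$,
$$\widehat\Phi(z)=\Phi\bigl(z/\sqrt{q(z)}\,\bigr)\,,\qquad\hat u(z)=u\bigl(z/\sqrt{q(z)}\,\bigr)+\ell\log|q(z)|\,.$$
Then $\widehat\Phi$ is a complex pseudo harmonic morphism. Also, $\hat u(\lambda z)=\hat u(z)+\ell\log|\lambda|^2$, for $\lambda\in\C^*$.

\begin{lem} \label{lem:cone}
The map $\widehat\Phi$ extends meromorphically to $\C^{m+1}$, and $\hat u$ extends to a potential of $\widehat\Phi^*\omega$. The indeterminacy set $B$ of $\widehat\Phi$ is a cone, and $B\cap\R^{m+1}=\{0\}$. Off $B$, the vector $\theta=(\partial\hat u/\partial z_j)_j$ satisfies
$$\theta\cdot\theta=0\,,\qquad\theta\cdot z=\ell\,,\qquad\theta\in B\,.$$
\end{lem}
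\begin{proof}
Let $h$ be as in the last proof, and set $\hat h=h(z/\sqrt q\,)+\frac\ell2\log q$. Then $\hat u=\kappa\circ\widehat\Phi+2\Re\hat h$. By Lemma \ref{lem:pot}, with respect to the flat metric,
$$\nabla\hat h\cdot\nabla\hat h=0\,,\qquad\nabla\hat h\cdot\nabla\widehat\Phi=0\,,\qquad\Delta\hat h=0\,,\qquad\nabla\hat h\cdot z=\ell\,.$$
Along the line $z+t\nabla\hat h$ we have $q=q(z)+2\ell t$, so this line meets the cone $\{q=0\}$ exactly once. By Lemma \ref{lem:flow}, $\widehat\Phi$ extends holomorphically to a neighbourhood of the intersection point. As $\hat u$ is constant on these lines, it extends smoothly there. By (E2), $\widehat\Phi$ extends meromorphically to $\C^{m+1}$.

As $\hat u\leq\ell\log|z|^2+C$, it extends to a plurisubharmonic function. The current $\ii\partial\bar\partial\hat u-\widehat\Phi^*\omega$ is a multiple of the current of integration on the irreducible hypersurface $\{q=0\}$. It vanishes near one point of that hypersurface, so it is zero. By Lemma \ref{lem:T}(ii), we have $B=\{\hat u=-\infty\}$, and $\exp\hat u$ is continuous. In particular, $B$ is a cone which meets $\R^{m+1}$ only at the origin.

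Let $z\notin B$ with $q(z)\neq0$, and choose $\kappa$ with $\dif\kappa=0$ at $\widehat\Phi(z)$. Then $\theta(z)=\nabla\hat h(z)$. This gives the first two relations and, by Lemma \ref{lem:flow}, $\hat u(z+t\theta(z))=\hat u(z)$ for all $t$. By homogeneity, $\hat u(\theta(z)+z/t)\to-\infty$ as $t\to\infty$. Thus, $\theta(z)\in B$ (this device goes back to Gordan and Noether \cite{GorNoe}). By continuity, the three relations hold everywhere off $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Write $\theta=\alpha+\ii\beta$, with $\alpha$ and $\beta$ real. These vectors are nonzero, orthogonal and of equal length. For $y\in\R^{m+1}$, define on $\C^{m+1}\setminus B$ the vector field
$$W_y=\frac{(\beta\cdot y)\,\alpha-(\alpha\cdot y)\,\beta}{|\alpha|^2}+\ii y\,.$$
Then $\theta\cdot W_y=0$ and $|\Re W_y|\leq|y|$. So, $W_y$ is bounded and preserves $\hat u$. The level sets of $\hat u$ are closed in $\C^{m+1}$, and therefore $W_y$ is complete. Its flow at time one maps the slice $\{\Im z=0\}$ of $\C^{m+1}\setminus B$ diffeomorphically onto the slice $\{\Im z=y\}$. Hence,
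$$\C^{m+1}\setminus B\cong(\R^{m+1}\setminus\{0\})\times\R^{m+1}\,.$$
By Alexander duality, the Borel--Moore homology of $B$ is $\mathbb Z$ in degree $m+1$, and is zero in all other degrees. As $B$ is a complex analytic set, $m+1=2n+2$ is even, $\dim_{\C}B=n+1$, and $B$ has exactly one component of this dimension.

Let $p$ be a smooth point of $B$. Approximate $p$ by points outside $B$, and move these by the flow of $W_y$, for a time $t>0$. As $\exp\hat u$ is continuous, a limit $p_t$ of the moved points lies in $B$. It satisfies $\Im(p_t-p)=ty$ and $|\Re(p_t-p)|\leq t|y|$. Letting $t\to0$, we find, for each $y$, a vector $x+\ii y\in T_pB$ with $|x|\leq|y|$.

Thus, each component of $B$ has real dimension at least $m+1$, and so $B$ is irreducible. Moreover, the vectors just found exhaust $T_pB$. Hence, $\Re(v\cdot v)\leq0$ for all $v\in T_pB$. As $T_pB$ is a complex vector space, it is isotropic, of the maximal possible dimension.

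For holomorphic vector fields $v_1,v_2,v_3$ tangent to $B$, the expression $(\nabla_{v_1}v_2)\cdot v_3$ is symmetric in $v_1,v_2$ and skew in $v_2,v_3$. So, it vanishes. As $(TB)^\perp=TB$, the smooth part of $B$ is totally geodesic. Therefore the cone $B$ is a maximal isotropic linear subspace. That is, $B$ is the eigenspace, corresponding to $-\ii$, of an orthogonal complex structure $J$ on $\R^{m+1}$.

Since $\theta\in B=B^\perp$, the function $\hat u$ is invariant under translations by vectors of $B$. Then $\widehat\Phi^*\omega$ vanishes on $B$-directions, and so $\widehat\Phi$ is invariant too. Thus, $\widehat\Phi$ descends to a holomorphic map, homogeneous of degree zero, on the complement of the origin in $\C^{m+1}/B\cong(\R^{m+1},J)$. This is assertion (ii).
\end{proof}

\begin{rem}
1) In terms of \cite[\S5]{Pan}, the Hopf fibration of Theorem \ref{thm:sphere} corresponds to the complex submanifold of $Z_n(S^{2n+1})$ formed by the hyperplanes of $B$. So, up to composition with holomorphic maps, that twistorial construction gives all the pseudo harmonic morphisms defined on a whole sphere of dimension at least three.

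2) The fact that $\phi$ is defined on the whole of $S^m$ is essential. It enters the last proof through $B\cap\R^{m+1}=\{0\}$. In the examples of \cite{Rie} which are not of complex type, the corresponding set $B$ has nonzero real points.
\end{rem}

\end{document}
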